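\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.5cm, right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Rexp}{\mathbb{R}_{\exp}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Des}{Des}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Descartes' rule of signs and Tarski's problem]{The optimal Descartes' rule of signs for hypersurfaces and Tarski's exponential function problem}
\author{Claude}
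\date{Autonomous unpublished manuscript}

\begin{abstract}
Feliu and Telek asked for a sharp bound on the number of connected components of the set where a signomial is negative, in terms of the signs of its coefficients and the geometry of its exponent vectors. We show that this question is equivalent to Tarski's exponential function problem. Namely, the optimal bound in terms of the signs and of the orderings of the exponent vectors by linear forms is computable if and only if the theory of the real exponential field is decidable. This holds already for five variables and four negative coefficients. Unconditionally, we prove that the sharp bound for polynomials in four variables with fifteen terms is not a semi-algebraic function of the exponent vectors: an o-minimal expansion of the real field can express it only if it defines the exponential function. For cubic polynomials in many variables, the sharp bound is NP-hard to approximate.
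\end{abstract}

\maketitle

\section{Introduction}

By Descartes' rule of signs, a real univariate polynomial has no more positive roots than there are sign changes in its sequence of coefficients. The rule uses only the signs of the coefficients and the order of the exponents, it takes no effort to evaluate, and for every sign sequence some polynomial attains it \cite{Grabiner}. A central question of fewnomial theory is whether there is a rule with these properties in several variables.

For square systems, Khovanskii bounded the number of non-degenerate positive solutions in terms of the number of monomials \cite{Khovanskii}, and Bihan and Sottile lowered his bound \cite{BihanSottile}. Itenberg and Roy proposed a sharp rule that takes the signs into account \cite{ItenbergRoy}, but it turned out to be false \cite{LiWang}. An optimal rule is known for systems supported on circuits \cite{BihanDickenstein,BDF}, and Bihan has recently given bounds for arbitrary supports in terms of signs of minors \cite{BihanDescartes}.

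For a single polynomial, one counts connected components instead of solutions. Bounds in terms of the number of monomials can be found in \cite{Khovanskii,BHT}. Feliu and Telek brought the signs into play and posed the following problem \cite{FeliuTelek}, see also \cite[Problem 1.1]{Telek}. It concerns signomials, that is, polynomials with real exponents on the positive orthant, and it arose in the study of multistationarity of reaction networks \cite{TelekFeliu}.

\begin{problem}
\label{Problem}
Bound the number of connected components of $\{x\in\R^n_{>0}\mid f(x)<0\}$, sharply if possible, using only the signs of the coefficients of the signomial $f$ and the geometry of its exponent vectors.
\end{problem}

We call these components the \emph{negative connected components} of $f$. The papers \cite{FeliuTelek,Telek} give conditions, involving separating hyperplanes, enclosing hyperplanes and parallel faces of the Newton polytope, under which there are at most one or two of them. In this work, we determine what a full solution of Problem~\ref{Problem} amounts to.

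There are two natural ways to read the word ``sharp'', and we treat both. For a signed support $\cA$, let $\beta(\cA)$ be the largest number of negative connected components of a signomial with this signed support. The \emph{type} of $\cA$ records the signs and the orderings of the exponent vectors by all linear forms. It is the multivariate counterpart of the sign sequence. For a type $T$, let $\Des(T)$ be the maximum of $\beta$ over all signed supports of type $T$. We call $\Des$ the \emph{optimal Descartes' rule}. In one variable, both $\beta$ and $\Des$ are given by the classical rule (Example~\ref{Ex_Univariate}).

Our main result is that \emph{$\Des$ is computable if and only if the first-order theory of the real exponential field $\Rexp=(\R,+,\cdot,<,\exp)$ is decidable}, and that this remains true if one allows only five variables and four negative coefficients (Theorem~\ref{Thm_Main}). The decidability of this theory is Tarski's exponential function problem. Macintyre and Wilkie showed that it is equivalent to an effective lower bound for values of exponential polynomials, and that it follows from Schanuel's conjecture \cite{MacintyreWilkie}. Hence Schanuel's conjecture implies that the optimal Descartes' rule can be evaluated by an algorithm. Conversely, any algorithm for it, however slow, would settle this problem of transcendental number theory.

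In Section~\ref{Sec_Sharp}, we give the definitions and show that the independence number of every graph occurs as $\beta(\cA)$ for a cubic polynomial (Theorem~\ref{Thm_Graph}). Section~\ref{Sec_Rigid} contains the main construction. It is a family of signed supports in four variables for which the largest possible number of components can be reached only if certain logarithms nearly agree (Proposition~\ref{Prop_Rigid}). As a first consequence, $\beta$ is not a semi-algebraic function of the exponent vectors, even for ordinary polynomials with fifteen terms (Theorem~\ref{Thm_Definable}). In particular, no rule that reads off the signs of finitely many minors, or of any other polynomials in the exponents, is sharp for all these supports. In Section~\ref{Sec_Tarski}, we combine the construction with von Staudt's encoding of arithmetic by point configurations to prove the main result. The use of this encoding for universality and decidability questions goes back to Mn\"ev \cite{Mnev} and Sturmfels \cite{Sturmfels}.

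These results concern the nature of the sharp bound. They do not improve the known estimates for its size.

\subsection*{Notation} We write $x^\mu=x_1^{\mu_1}\cdots x_n^{\mu_n}$ for $x\in\R^n_{>0}$ and $\mu\in\R^n$. The standard basis vectors are $e_1,\dots,e_n$, and $v\cdot\mu$ is the Euclidean scalar product. The interior of a set $X$ is $\inte(X)$, and $b_0(X)$ is its number of connected components. For intervals, $I<J$ means that every point of $I$ is smaller than every point of $J$. In algorithmic statements, semi-algebraic sets are defined over $\Q$ and given by a formula. We use effective quantifier elimination over the real field \cite{BPR} without further mention.

\section{Sharp bounds and types of signed supports}
\label{Sec_Sharp}

\subsection{Background and definitions}

A \emph{signed support} in $\R^n$ is a finite set $\cA\subseteq\R^n$ together with a partition into \emph{positive} and \emph{negative exponent vectors}. A signomial
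\[ f\colon\R^n_{>0}\to\R,\qquad f(x)=\sum_{\mu\in\cA}c_\mu x^\mu \]
has signed support $\cA$ if $c_\mu>0$ for the positive and $c_\mu<0$ for the negative exponent vectors. We set
\[ \beta(\cA):=\max\big\{\,b_0(f^{-1}(\R_{<0}))\mid f\text{ has signed support }\cA\,\big\}. \]
This number is bounded in terms of $n$ and the cardinality of $\cA$ \cite{Khovanskii}. It does not change under invertible affine maps of $\R^n$, since these correspond to monomial changes of variables and to multiplication by a monomial.

Every $v\in\R^n$ induces a weak order on $\cA$, in which $\mu\preceq\nu$ if $v\cdot\mu\leq v\cdot\nu$. Two signed supports in $\R^n$ have the same \emph{type} if some sign-preserving bijection carries the set of these weak orders for the first onto the corresponding set for the second. A type is a finite object, given by $n$, a list of signs and a list of weak orders. Without the signs, it is the poset of sweeps of the configuration, see \cite{PadrolPhilippe}. The existence of the separating hyperplanes, enclosing hyperplanes and parallel faces used in \cite{FeliuTelek,Telek} depends only on the type. We define
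\[ \Des(T):=\max\{\,\beta(\cA)\mid \cA\text{ has type }T\,\}. \]

\begin{ex}
\label{Ex_Univariate}
For $n=1$, a type is a sign sequence up to reversal. Suppose that it has $k$ maximal blocks of minus signs and that $e\in\{0,1,2\}$ of its two ends are negative. Then it has $2k-e$ sign changes. A signomial of this type with $j$ negative connected components has at least $2j-e$ positive roots, counted with multiplicity. By Descartes' rule, $j\leq k$. The coefficients can be chosen so that each term in turn dominates the sum of all others, and then $j=k$. Thus $\beta(\cA)=\Des(T)=k$ for every $\cA$ of type $T$.
\end{ex}

We will eliminate variables by means of the following observation.

\begin{lemma}
\label{Lemma_Fibers}
Let $U\subseteq\R^k\times\R^l$ be open and let $\pi$ be the projection to $\R^k$. If all non-empty fibers of $\pi|_U$ are connected, then $b_0(U)=b_0(\pi(U))$.
\end{lemma}

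\begin{proof}
The images of the components of $U$ are open and connected, and they cover $\pi(U)$. They are pairwise disjoint, because a fiber meets at most one component.
\end{proof}

Fix $n$ and the numbers $p$ and $q$ of positive and negative exponent vectors. Then we can regard $\beta$ as a function on the tuples of distinct points in $(\R^n)^{p+q}$. The next statement is a standard application of o-minimality, for which we refer to \cite{vdD}.

\begin{prop}
\label{Prop_Upper}
For fixed $n,p,q$, the function $\beta$ is definable in $\Rexp$. If the theory of $\Rexp$ is decidable, then there is an algorithm that, given $n,p,q$ and a non-empty semi-algebraic set of signed supports, computes the maximum of $\beta$ on this set. In particular, $\Des$ is then computable.
\end{prop}

\begin{proof}
Let $X$ be the set of all $(\mu,c,s)\in(\R^n)^{p+q}\times\R^{p+q}\times\R^n$ with $\sum_i c_ie^{\mu_i\cdot s}<0$. Since $\Rexp$ is o-minimal \cite{Wilkie}, $X$ is a finite union of cells that are definable without parameters \cite[Chapter 3]{vdD}. The fiber of a cell over $(\mu,c)$ is empty or connected. Consider the graph whose vertices are the non-empty fibers of the cells, two of them being adjacent if one meets the closure of the other. Its number of components equals that of the fiber of $X$. Hence, for every $N$, the formulas for the cells yield a first-order formula for the condition $\beta(\mu)\geq N$.

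The statement that finitely many given formulas define cells with union $X$ is a first-order sentence. If the theory is decidable, we can therefore find such formulas by exhaustive search. We then decide for $N=1,2,\dots$ whether the given set contains a point with $\beta\geq N$. Finally, the signed supports of a given type form a semi-algebraic set.
\end{proof}

\subsection{Cubic polynomials and independent sets}

For a single support with integer exponents, $\beta(\cA)$ can be computed by quantifier elimination. We first show that even a rough estimate is NP-hard. For a graph $G$ on $\{1,\dots,k\}$, let $\cA_G$ be the signed support of
\begin{equation}
\label{Eq_Graph}
f(x,y)=c_0+\sum_{i=1}^k y_i\,g_i(x_i)+\sum_{\substack{i<j\\ ij\text{ not an edge}}}c_{ij}\,y_iy_j,\qquad g_i(x_i)=a_i-b_ix_i+c_ix_i^2,
\end{equation}
where all of $c_0,a_i,b_i,c_i,c_{ij}$ are positive. The upper bound in the following proof uses the shifting argument of Motzkin and Straus \cite{MotzkinStraus}.

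\begin{thm}
\label{Thm_Graph}
The number $\beta(\cA_G)$ equals the independence number of $G$. Consequently, for every $\varepsilon>0$ it is NP-hard to approximate $\beta$ within a factor $n^{1-\varepsilon}$ for signed supports of cubic polynomials in $n$ variables.
\end{thm}

\begin{proof}
Let $U=\{(x,y)\in\R^k_{>0}\times\R^k_{\geq0}\mid f(x,y)<0\}$. Every point of $U$ has a neighborhood in $U$ whose intersection with the open orthant is non-empty and convex. Hence $b_0(U)=b_0(f^{-1}(\R_{<0}))$.

Let $(x,y)\in U$ and suppose that $y_i,y_j>0$ for some $i\neq j$. The function $t\mapsto f(x,y+te_i-te_j)$ is concave, so it does not increase in one of the two directions starting from $t=0$. We can thus move inside $U$ until $y_i$ or $y_j$ vanishes. Since $f(x,0)>0$, it follows that every component of $U$ meets one of the sets
\[ C_i=\{(x,y)\in U\mid y_j=0\text{ for all }j\neq i\}. \]
The set $C_i$ is given by $g_i(x_i)<0$ and $y_i>c_0/|g_i(x_i)|$, so it is empty or connected. Suppose that $ij$ is an edge and that $C_i$ and $C_j$ are non-empty. Choose $x$ with $g_i(x_i)<0$ and $g_j(x_j)<0$. For large $t$, the segment from $(x,te_i)$ to $(x,te_j)$ lies in $U$, so $C_i$ and $C_j$ belong to the same component. Picking one non-empty $C_i$ in each component of $U$ therefore gives an independent set of size $b_0(U)$.

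Conversely, let $I$ be an independent set. Take $c_0=1$ and $c_{ij}=k^2$. Let $g_i=1-4x_i+2x_i^2\geq-1$ for $i\in I$, and $g_i=1-x_i+x_i^2>0$ otherwise. If $t=\max_{i\in I}y_i$ is attained by two indices, then $f\geq1-kt+k^2t^2>0$. So on $U$ the maximizing index is unique, and hence locally constant. It takes every value in $I$, which shows that $b_0(U)\geq|I|$.

The last assertion follows because it is NP-hard to approximate the independence number of a graph with $k$ vertices within a factor $k^{1-\varepsilon}$, for every $\varepsilon>0$ \cite{Zuckerman}.
\end{proof}

\section{Signed supports that compare logarithms}
\label{Sec_Rigid}

The idea of the construction is that a binomial $d_0+d_1x^b$ has no moduli: changing its coefficients only translates its graph in logarithmic coordinates. We use signomials that compare this rigid curve with lines whose slopes are prescribed by the exponents. If there are many components, then the lines must meet the curve near the points where it has these slopes. The distances between these points are logarithms of rational functions of the exponents, whatever the coefficients are.

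\subsection{Two negative exponent vectors}
\label{Sec_Two}

Let $K>1$, $b>0$ and $\alpha=(\alpha_1,\dots,\alpha_m)$ with $0<\alpha_1<\dots<\alpha_m<1$. We consider the signomials
\begin{equation}
\label{Eq_Piece}
g(x,y)=c_0\,y^{-1}+y^{K-1}\sum_{i=1}^m c_i\,x^{bK\alpha_i}-d_0-d_1x^b,\qquad c_0,\dots,c_m,d_0,d_1>0.
\end{equation}
Put $\varphi(\sigma)=\log(1+e^\sigma)$. The derivative $u=\varphi'(\sigma)$ increases from $0$ to $1$, and we have $\sigma=\log\frac{u}{1-u}$ and $\varphi''(\sigma)=u(1-u)$. For $\gamma\in\R^m_{>0}$, define
\begin{equation}
\label{Eq_h}
h=\sum_{i=1}^m h_i,\qquad h_i(\sigma)=\gamma_i\,e^{K(\alpha_i\sigma-\varphi(\sigma))},\qquad Z=\{\sigma\in\R\mid h(\sigma)\geq1\}.
\end{equation}
The function $h_i$ tends to $0$ at $\pm\infty$ and has its maximum at the \emph{peak} $p_i=\log\frac{\alpha_i}{1-\alpha_i}$. As $h$ is analytic, $Z$ is a finite union of compact intervals, some of which may be points.

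\begin{lemma}
\label{Lemma_Reduction}
For every $g$ as in \eqref{Eq_Piece}, there are $\gamma\in\R^m_{>0}$ and $\tau\in\R$ with the following property. For all $s\in\R$, the set $\{y>0\mid g(e^s,y)<0\}$ is an interval, and it is non-empty if and only if $b(s-\tau)\notin Z$. Every pair $(\gamma,\tau)$ arises from some choice of the coefficients.
\end{lemma}

\begin{proof}
The function $g(e^s,y)$ is convex in $\log y$, so the set is an interval. Let $P=\sum_{i\geq1}c_ie^{bK\alpha_is}$. Replacing $y$ by $P^{-1/K}y$ shows that
\[ \min_{y>0}g(e^s,y)=CP^{1/K}-d_0-d_1e^{bs},\qquad C=\min_{y>0}\,(c_0y^{-1}+y^{K-1})>0. \]
Define $\tau$ by $e^{-b\tau}=d_1/d_0$ and put $\gamma_i=(C/d_0)^Kc_ie^{bK\alpha_i\tau}$. Then the minimum is negative if and only if $h(b(s-\tau))<1$. The last assertion is clear from these formulas.
\end{proof}

We need to control $Z$ for \emph{all} $\gamma$, under a hypothesis that is semi-algebraic in $\alpha$ and $K$. Write $\xi_j=K(\alpha_j-u)$ and $\omega=Ku(1-u)$. The derivatives of these quantities with respect to $\sigma$ are $-\omega$ and $\omega(1-2u)$. This gives
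\begin{equation}
\label{Eq_Derivatives}
\begin{gathered}
h_j'=\xi_jh_j,\qquad h_j''=(\xi_j^2-\omega)h_j,\qquad h_j^{(4)}=R_jh_j,\\
R_j=\xi_j^4-6\xi_j^2\omega+3\omega^2-4\xi_j\omega(1-2u)-\omega\big(1-6u(1-u)\big).
\end{gathered}
\end{equation}
Let $N=(N_1,\dots,N_m)$ be compact intervals in $(0,1)$ with $N_1<\dots<N_m$ and $\alpha_i\in\inte(N_i)$. We call $(\alpha,K,N)$ \emph{admissible} if the following conditions hold.
\begin{itemize}
\item[(A1)] For every $u\in\bigcup_iN_i$, we have $R_j>0$ for all $j$.
\item[(A2)] For every $u\in[0,1]\setminus\bigcup_i\inte(N_i)$, there is $\lambda\in\R$ such that $\xi_j^2-\omega+\lambda\xi_j>0$ for all $j$.
\end{itemize}
Admissibility is a semi-algebraic condition on $\alpha$, $K$ and the endpoints of the $N_i$. It is also an open condition, since the inequalities are strict and $u$ ranges over compact sets that vary continuously with the endpoints.

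\begin{lemma}
\label{Lemma_Admissible}
For every $\alpha$ there is $\rho>0$ such that $(\alpha,K,N)$ is admissible for all sufficiently large $K$, where $N_i=[\alpha_i-\rho/\sqrt K,\,\alpha_i+\rho/\sqrt K]$.
\end{lemma}

\begin{proof}
Choose $\rho$ with $4\rho^2<\alpha_i(1-\alpha_i)$ for all $i$. Let $u\in[0,1]$ and let $\alpha_i$ be an entry of $\alpha$ closest to $u$. We have $0\leq\omega\leq K/4$. For $j\neq i$, we have $cK\leq|\xi_j|\leq K$, where $c>0$ depends only on $\alpha$. All estimates below hold for large $K$, uniformly in $u$.

Suppose that $u\in N_i$. Then $\xi_i^2\leq\rho^2K<\omega/3$, and therefore
\[ R_i\geq\omega^2-4|\xi_i|\omega-\omega\geq\omega\big(3\rho^2K-4\rho\sqrt K-1\big)>0. \]
For $j\neq i$, we have $R_j\geq c^4K^4-O(K^3)>0$. This proves (A1).

Suppose that $u\notin\inte(N_i)$. Then $|\xi_i|\geq\rho\sqrt K$, and $\lambda=\sign(\xi_i)\sqrt K/\rho$ satisfies $\lambda\xi_i\geq K>\omega$. For $j\neq i$, we have $\xi_j^2-\omega+\lambda\xi_j\geq c^2K^2-O(K^{3/2})>0$. This proves (A2).
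\end{proof}

We write $\widetilde N_i=\{\sigma\in\R\mid\varphi'(\sigma)\in N_i\}$. This is a compact interval containing the peak $p_i$.

\begin{lemma}
\label{Lemma_Count}
Let $(\alpha,K,N)$ be admissible. For every $\gamma$, the set $Z$ has at most $m$ components. If it has $m$ components, then the $i$-th one from the left meets $\widetilde N_i$ for every $i$.
\end{lemma}

\begin{proof}
Each component of $Z$ contains a local maximum of $h$, and at such a point $h'=0$ and $h''\leq0$. By (A2) and \eqref{Eq_Derivatives}, at every point outside $\bigcup_i\widetilde N_i$ we have $h''+\lambda h'>0$ for some $\lambda$. So all local maxima lie in $\bigcup_i\widetilde N_i$.

By (A1), $h''$ is strictly convex on $\widetilde N_i$. If $\widetilde N_i$ contained two local maxima, then $h''$ would be negative between them. This is impossible, because $h'$ vanishes at both. Thus each $\widetilde N_i$ contains at most one local maximum, and both assertions follow.
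\end{proof}

If the slopes come in close pairs, then a maximal number of components forces all of $Z$ to lie near the peaks. The reason is that a long component would swallow its neighbor.

\begin{lemma}
\label{Lemma_Narrow}
Let $(\alpha,K,N)$ be admissible with $m=2r$, and let $\ell>0$ and $0<\eta\leq1$. Assume that the convex hull $W_k$ of $\widetilde N_{2k-1}\cup\widetilde N_{2k}$ has length at most $2\ell$ for $k=1,\dots,r$, and that
\begin{equation}
\label{Eq_Narrow}
\frac{\alpha_j(1-\alpha_j)\,\eta^2}{6}>\frac{\ell^2}{2}+\frac{m}{K}\qquad\text{for all }j.
\end{equation}
If $Z$ has $m$ components, then every point of $Z$ has distance less than $\eta$ from some peak.
\end{lemma}

\begin{proof}
We can write $h_j(\sigma)=h_j(p_j)e^{-K\Delta_j(\sigma)}$, where
\[ \Delta_j(\sigma)=\varphi(\sigma)-\varphi(p_j)-\alpha_j(\sigma-p_j). \]
The function $\Delta_j$ is convex, and $\Delta_j(p_j)=\Delta_j'(p_j)=0$. Since $|\varphi'''|\leq\varphi''$, we have $\varphi''\geq\alpha_j(1-\alpha_j)/3$ on $[p_j-1,p_j+1]$. Hence $\Delta_j(\sigma)\geq\alpha_j(1-\alpha_j)\eta^2/6$ whenever $|\sigma-p_j|\geq\eta$. On the other hand, $\varphi''\leq1/4$ gives $\Delta_j\leq\ell^2/2$ on the interval $W_k$ that contains $p_j$.

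Suppose that $\sigma\in Z$ has distance at least $\eta$ from all peaks. Then $h_j(\sigma)\geq1/m$ for some $j$. By \eqref{Eq_Narrow}, we get $h_j\geq e^m/m>1$ on the corresponding interval $W_k$. Thus $W_k\subseteq Z$. But $W_k$ meets two different components of $Z$ by Lemma~\ref{Lemma_Count}, a contradiction.
\end{proof}

\subsection{Two parallel faces}
\label{Sec_Parallel}

We now put two signomials of the form \eqref{Eq_Piece} on parallel faces of a Newton polytope. Let $r\geq2$, and let $\alpha\in\R^{3r-1}$ and $\hat\alpha\in\R^{2r}$ be increasing vectors with entries in $(0,1)$. Consider
\begin{equation}
\label{Eq_F}
f(x,y,\hat y,z)=g(x,y)+z\,\hat g(x,\hat y),
\end{equation}
where $g$ has the form \eqref{Eq_Piece} with data $(\alpha,K,1)$ in place of $(\alpha,K,b)$, and $\hat g$ has this form with data $(\hat\alpha,K,b)$. All objects attached to $\hat g$ carry a hat. The signomial $f$ has $5r+1$ positive and four negative coefficients.

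\begin{ex}
\label{Ex_Fifteen}
For $r=2$, we obtain the signomials with fifteen terms
\[ \frac{c_0}{y}+y^{K-1}\sum_{i=1}^5c_ix^{K\alpha_i}-d_0-d_1x+z\Big(\frac{\hat c_0}{\hat y}+\hat y^{K-1}\sum_{j=1}^4\hat c_jx^{bK\hat\alpha_j}-\hat d_0-\hat d_1x^b\Big). \]
Suppose that $K$ is large, that the peaks $p_1,p_2,\hat p_1,\hat p_2$ are close to $0$, that $p_4,p_5$ are close to $\log X$, and that $\hat p_3,\hat p_4$ are close to $\log Y$, where $X,Y>1$. We will see that there are at most nine negative connected components, and that nine can occur only if $Y$ is close to $X^b$.
\end{ex}

To make this precise, we consider tuples
\[ \theta=(b,K,\alpha,\hat\alpha,N,\hat N,X,Y,\delta,\ell),\qquad X,Y\in\R^r_{>0}, \]
where intervals are represented by their endpoints. Let $\Sigma_r$ be the set of all $\theta$ that satisfy the following conditions for all indices $k$ and $j$.
\begin{itemize}
\item[(S1)] We have $K>1$, $0<b<1$, $0<\delta<1$ and $0<\ell<b\delta/8$. Both $(\alpha,K,N)$ and $(\hat\alpha,K,\hat N)$ are admissible.
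\item[(S2)] We have $X_{k+1}>(1+2\delta)X_k$ and $Y_{k+1}>Y_k$.
\item[(S3)] We have $\frac{X_k}{1+\ell}<\frac{u}{1-u}<(1+\ell)X_k$ for $u\in N_{3k-2}\cup N_{3k-1}$, and $\frac{Y_k}{1+\ell}<\frac{u}{1-u}<(1+\ell)Y_k$ for $u\in\hat N_{2k-1}\cup\hat N_{2k}$.
\item[(S4)] We have $\frac16\hat\alpha_j(1-\hat\alpha_j)\big(\frac{b\delta}{8}\big)^2>\frac{\ell^2}{2}+\frac{2r}{K}$.
\end{itemize}
The set $\Sigma_r$ is open and semi-algebraic over $\Q$, and a formula for it can be computed from $r$. For $\theta\in\Sigma_r$, let $\cA(\theta)\subseteq\R^4$ be the signed support of \eqref{Eq_F}. The coordinates of its points are polynomials in $\theta$ with integer coefficients.

\begin{prop}
\label{Prop_Rigid}
Let $r\geq2$.
\begin{itemize}
\item[(i)] For every $\theta\in\Sigma_r$, we have $\beta(\cA(\theta))\leq5r-1$. If equality holds, then
\begin{equation}
\label{Eq_Logs}
\Big|\log\frac{X_k}{X_l}-\frac1b\log\frac{Y_k}{Y_l}\Big|\leq\delta\qquad\text{for all }k,l.
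\end{equation}
\item[(ii)] Let $0<b<1$, $0<X_1<\dots<X_r$ and $Y_k=X_k^b$. For every sufficiently small $\delta>0$, there is $\theta\in\Sigma_r$ with these values of $b,X,Y,\delta$ such that $\beta(\cA(\theta'))=5r-1$ for all $\theta'$ in a neighborhood of $\theta$.
\end{itemize}
\end{prop}

\begin{proof}
We first reduce to one variable. The first projection below is the one used in the proof of \cite[Proposition 3.3]{Telek}. For fixed $(x,y,\hat y)$, the set of $z>0$ with $f<0$ is an interval. It is non-empty if and only if $g(x,y)<0$ or $\hat g(x,\hat y)<0$. By Lemma~\ref{Lemma_Reduction}, for fixed $x$ the latter condition defines a set $(J\times\R_{>0})\cup(\R_{>0}\times\hat J)$, where $J$ and $\hat J$ are possibly empty intervals. Such a set is empty or connected. Applying Lemma~\ref{Lemma_Fibers} twice, we obtain
\begin{equation}
\label{Eq_Union}
b_0(f^{-1}(\R_{<0}))=b_0(E\cup\hat E),\qquad E=\{s\mid s-\tau\notin Z\},\quad\hat E=\{s\mid b(s-\hat\tau)\notin\hat Z\}.
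\end{equation}
As the coefficients of $f$ vary, $(\gamma,\tau,\hat\gamma,\hat\tau)$ takes all possible values.

\smallskip
(i) We may assume that $Z$ and $\hat Z$ are non-empty, since otherwise $E\cup\hat E=\R$. By Lemma~\ref{Lemma_Count}, $E$ consists of two half-lines and at most $3r-2$ bounded intervals, and $\hat E$ consists of two half-lines and at most $2r-1$ bounded intervals. The two left half-lines intersect, and so do the two right ones. Hence
\[ b_0(E\cup\hat E)\leq2+(3r-2)+(2r-1)=5r-1. \]

Assume that equality holds. Then $Z$ has $3r-1$ components, $\hat Z$ has $2r$ components, and every bounded component of $E$ is disjoint from $\hat E$. For $k=1,\dots,r$, choose $s_k\in E$ such that $s_k-\tau$ lies between the $(3k-2)$-th and the $(3k-1)$-th component of $Z$. By Lemma~\ref{Lemma_Count}, $s_k-\tau$ lies between a point of $\widetilde N_{3k-2}$ and a point of $\widetilde N_{3k-1}$. So (S3) gives
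\[ |s_k-\tau-\log X_k|<\ell<\delta/8. \]

Since $s_k\notin\hat E$, we have $b(s_k-\hat\tau)\in\hat Z$. By (S3) and (S4), Lemma~\ref{Lemma_Narrow} applies to $\hat Z$ with $\eta=b\delta/8$. Moreover, every peak $\hat p_j$ has distance less than $\ell$ from one of the numbers $\log Y_l$. Thus there is an index $\pi(k)$ such that
\[ |b(s_k-\hat\tau)-\log Y_{\pi(k)}|<\eta+\ell<b\delta/4. \]
Together, the two estimates give
\begin{equation}
\label{Eq_Aligned}
\Big|\log X_k-\frac1b\log Y_{\pi(k)}+\tau-\hat\tau\Big|<\frac\delta2\qquad\text{for }k=1,\dots,r.
\end{equation}
If $\pi(k+1)\leq\pi(k)$ for some $k$, then \eqref{Eq_Aligned} yields $\log(X_{k+1}/X_k)<\delta<\log(1+2\delta)$, which contradicts (S2). So $\pi$ is a strictly increasing map from $\{1,\dots,r\}$ to itself, that is, the identity. Now \eqref{Eq_Logs} follows from \eqref{Eq_Aligned}.

\smallskip
(ii) Let $\delta\in(0,1)$ be so small that (S2) holds, and put $t_k=\log X_k$. For small $\varepsilon>0$, define intervals $I_1<\dots<I_{3r-1}$ and $\hat I_1<\dots<\hat I_{2r}$ by
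\begin{gather*}
I_{3k-2}=t_k+\varepsilon[-6,-3],\qquad I_{3k-1}=t_k+\varepsilon[-2,6],\qquad I_{3k}=[t_k+7\varepsilon,\,t_{k+1}-7\varepsilon],\\
\hat I_{2k-1}=t_k+\varepsilon[-8,2],\qquad\hat I_{2k}=t_k+\varepsilon[3,8].
\end{gather*}
Let $\alpha_i\sigma+a_i$ be the affine function that agrees with $\varphi$ at the endpoints of $I_i$. Let $\hat\alpha_j\sigma+\hat a_j$ be the one that agrees with $\varphi$ at the endpoints of $b\hat I_j$. By the mean value theorem, the slopes lie in $(0,1)$ and the peaks satisfy $p_i\in I_i$ and $\hat p_j\in b\hat I_j$. In particular, $\alpha$ and $\hat\alpha$ are increasing. The peaks $p_{3k-2},p_{3k-1}$ lie within $8\varepsilon$ of $\log X_k$, and the peaks $\hat p_{2k-1},\hat p_{2k}$ lie within $8\varepsilon$ of $bt_k=\log Y_k$.

Put $\ell=16\varepsilon$. As $\varepsilon\to0$, each $\hat\alpha_j$ tends to one of the numbers $Y_k/(1+Y_k)\in(0,1)$. We can therefore fix $\varepsilon$ so small that
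\[ \ell<\frac{b\delta}{8},\qquad8\varepsilon<\log(1+\ell),\qquad\frac{\ell^2}{2}<\frac16\hat\alpha_j(1-\hat\alpha_j)\Big(\frac{b\delta}{8}\Big)^2\quad\text{for all }j. \]
Choose $N$ and $\hat N$ by Lemma~\ref{Lemma_Admissible}. These intervals shrink to points as $K\to\infty$. Hence (S1)--(S4) hold for all large $K$.

Now take $\tau=\hat\tau=0$, $\gamma_i=e^{Ka_i}$ and $\hat\gamma_j=e^{K\hat a_j}$. Since $\varphi$ is strictly convex, $\alpha_i\sigma+a_i-\varphi(\sigma)$ is positive on $\inte(I_i)$ and negative outside $I_i$. Let $I=\bigcup_iI_i$ and $\hat I=\bigcup_j\hat I_j$. Then $h(s)>1$ for $s\in\inte(I)$, while $h(s)\to0$ as $K\to\infty$ for $s\notin I$. The same holds for $\hat h(bs)$ and $\hat I$.

The intersection $I\cap\hat I$ consists of the intervals $t_k+\varepsilon J$, where $J$ is one of
\[ [-8,-7],\qquad[-6,-3],\qquad[-2,2],\qquad[3,6],\qquad[7,8]. \]
Here the first one is missing for $k=1$ and the last one for $k=r$. This makes $5r-2$ intervals. Choose an interior point of each of them, and a point in each of the $5r-1$ components of their complement. For large $K$, we have $\min\{h(s),\hat h(bs)\}>1$ at the points of the first kind, and $\min\{h(s),\hat h(bs)\}<1$ at the points of the second kind. Fix such a $K$. Then $E\cup\hat E$ has at least $5r-1$ components.

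These finitely many strict inequalities persist if we perturb $\theta$ and keep $\gamma,\hat\gamma,\tau,\hat\tau$ fixed. The claim follows from \eqref{Eq_Union} and part (i).
\end{proof}

\subsection{The sharp bound defines the exponential function}

The case $r=2$ already rules out every algebraic description of $\beta$.

\begin{thm}
\label{Thm_Definable}
Let $\mathcal R$ be an o-minimal expansion of the real field. The following are equivalent.
\begin{itemize}
\item[(i)] Some function $\Phi\colon(\R^4)^{15}\to\R$ definable in $\mathcal R$ agrees with $\beta$ on all signed supports in $\Z^4_{\geq0}$ with eleven positive and four negative exponent vectors.
\item[(ii)] The function $\exp\colon\R\to\R$ is definable in $\mathcal R$.
\end{itemize}
In particular, no semi-algebraic or globally subanalytic function of the exponent vectors gives the sharp bound for all polynomials in four variables with fifteen terms.
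\end{thm}

\begin{proof}
By Proposition~\ref{Prop_Upper}, (ii) implies (i). Assume (i). For $\theta\in\Sigma_2$, the translate $\cA^+(\theta)=\cA(\theta)+(0,1,1,0)$ lies in $\R^4_{\geq0}$. By o-minimality, $\Phi(\lambda\cA^+(\theta))$ has a limit $\Psi(\theta)\in\R\cup\{\pm\infty\}$ as $\lambda\to\infty$. If $\theta$ is rational, we can let $\lambda$ run through integers that clear all denominators. Since $\beta$ is affinely invariant, this shows that $\Psi(\theta)=\beta(\cA(\theta))$ for rational $\theta$.

Let $S$ be the closure in $\Sigma_2$ of the interior of the definable set $\{\theta\in\Sigma_2\mid\Psi(\theta)=9\}$. By Proposition~\ref{Prop_Rigid}(i), the rational points of this interior satisfy \eqref{Eq_Logs}. By continuity, so do all points of $S$.

Conversely, let $\theta$ be as in Proposition~\ref{Prop_Rigid}(ii). Then $\{\Psi=9\}$ contains all rational points of an open neighborhood of $\theta$. In an o-minimal structure, a definable set that is dense in an open set has dense interior there. Hence $\theta\in S$.

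Let $\Gamma$ be the set of all $(b,v,w)\in(0,1)\times(1,\infty)^2$ for which $S$ contains points with this value of $b$, with $X=(1,v)$ and $Y=(1,w)$, and with arbitrarily small $\delta$. This set is definable in $\mathcal R$. By the two preceding paragraphs, $\Gamma$ is given by the equation $w=v^b$. Therefore $\log v=\lim_{b\to0}(v^b-1)/b$ is definable on $(1,\infty)$, and (ii) follows.

The semi-algebraic sets and the globally subanalytic sets form o-minimal structures in which every definable function of one variable has at most polynomial growth \cite{vdDsub}. So neither of them defines $\exp$.
\end{proof}

\section{Equivalence with Tarski's problem}
\label{Sec_Tarski}

\subsection{From families of supports to types}

By Proposition~\ref{Prop_Rigid}, the maximum of $\beta$ over a semi-algebraic family can detect relations between logarithms. We show that, at the cost of one more variable, every such maximum is a maximum of finitely many values of $\Des$.

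\begin{prop}
\label{Prop_Types}
Given $r\geq2$ and a non-empty semi-algebraic set $\Sigma\subseteq\Sigma_r$, one can compute types $T_1,\dots,T_e$ of signed supports in $\R^5$ with four negative exponent vectors such that
\[ \max_{\theta\in\Sigma}\beta(\cA(\theta))=\max_i\Des(T_i). \]
\end{prop}

\begin{proof}
Describe $\Sigma$ by sign conditions on finitely many polynomials in $\Z[\theta]$. Choose a list $P_1,\dots,P_M\in\Z[\theta]$ that contains these polynomials and all coordinates of the points of $\cA(\theta)$. We arrange that the list starts with $0$, $1$ and the coordinates of $\theta$, and that each further entry is the sum, difference or product of two earlier ones. Put
\[ \Xi(\theta)=\{P_1(\theta),\dots,P_M(\theta)\},\qquad\cB(\theta)=\big(\cA(\theta)\times\{0\}\big)\cup\big(\Xi(\theta)^4\times\{1\}\big)\subseteq\R^5. \]
We keep the signs on $\cA(\theta)$ and declare all points of the grid $\Xi(\theta)^4\times\{1\}$ positive.

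A signomial with signed support $\cB(\theta)$ has the form $f+x_5f_1$, where $f$ has signed support $\cA(\theta)$ and $f_1>0$. Lemma~\ref{Lemma_Fibers}, or \cite[Theorem 3.1]{Telek}, gives $\beta(\cB(\theta))=\beta(\cA(\theta))$. Only finitely many types $T_1,\dots,T_e$ occur among the $\cB(\theta)$ with $\theta\in\Sigma$. They can be listed, because the occurrence of a given type is a first-order sentence over the real field.

It remains to prove the following. If $\theta\in\Sigma$ and $\cB'$ has the same type as $\cB(\theta)$, then $\cB'$ is affinely equivalent to $\cB(\theta')$ for some $\theta'\in\Sigma$.

Let $\iota\colon\cB(\theta)\to\cB'$ be a bijection that preserves the type. For $\mu,\nu\in\cB(\theta)$, we say that the difference $\iota(\mu)-\iota(\nu)$ \emph{corresponds} to $\mu-\nu$. Linear forms realize the same sign vectors on a list of differences as on the corresponding list. This has two consequences.
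\begin{itemize}
\item[(a)] Linearly independent differences correspond to linearly independent differences. Indeed, independence means that all sign vectors are realized.
\item[(b)] If one non-zero difference is a positive multiple of another, then the same holds for the corresponding differences. Indeed, this relation means that every linear form has the same sign on both.
\end{itemize}

Write $\Xi=\Xi(\theta)$ and fix $\mu_0\in\cA(\theta)$. Note that $\cA(\theta)\subseteq\Xi^4$. By (a), after applying an invertible affine map to $\cB'$, we may assume that $\iota$ fixes $e_5$ and $e_5+e_l$ for $l=1,\dots,4$, and that $\iota(\mu_0,1)-\iota(\mu_0,0)=e_5$. By (b), if two grid points differ by a positive multiple of $e_l$, then so do their images. Therefore
\[ \iota(a_1,a_2,a_3,a_4,1)=\big(\psi_1(a_1),\psi_2(a_2),\psi_3(a_3),\psi_4(a_4),1\big) \]
for strictly increasing maps $\psi_l\colon\Xi\to\R$ that fix $0$ and $1$.

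We apply (b) to three further families of differences between grid points. Let $a,a',a''\in\Xi$. The conclusions below hold trivially when the difference in question is zero.
\begin{itemize}
\item The difference $ae_l-ae_1$ is parallel to $e_l-e_1$. Hence $\psi_l(a)=\psi_1(a)$. We write $\psi$ for this common map.
\item If $a+a'=a''$, then $a''e_1-(ae_1+a'e_2)$ is parallel to $e_1-e_2$. Hence $\psi(a)+\psi(a')=\psi(a'')$.
\item If $aa'=a''$, then $a'e_1+a''e_2$ is parallel to $e_1+ae_2$. Hence $\psi(a)\psi(a')=\psi(a'')$.
\end{itemize}
Let $\theta'$ be obtained by applying $\psi$ to the coordinates of $\theta$. Induction along the list gives $P_i(\theta')=\psi(P_i(\theta))$ for all $i$. As $\psi$ preserves signs, we have $\theta'\in\Sigma$. Moreover, $\Xi(\theta')=\psi(\Xi)$ and $\cA(\theta')=\psi(\cA(\theta))$, where $\psi$ acts coordinate-wise.

Finally, let $\mu\in\cA(\theta)$. By (b), $\iota(\mu,1)-\iota(\mu,0)$ is a multiple of $e_5$. Also, $\iota(\mu,0)-\iota(\mu_0,0)$ is parallel to $\iota(\mu,1)-\iota(\mu_0,1)$, so its last coordinate is $0$. Thus $\iota(\mu,0)=(\psi(\mu),0)$, and $\cB'=\cB(\theta')$.
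\end{proof}

\subsection{Open sets and the graph of the exponential function}

For $u\in\R^d$, write $e^u=(e^{u_1},\dots,e^{u_d})$. We consider the following decision problem.
\begin{itemize}
\item[(O)] Given $d\geq1$ and an open semi-algebraic set $O\subseteq\R^d\times\R^d$, decide whether $(u,e^u)\in O$ for some $u\in\R^d$.
\end{itemize}

\begin{prop}
\label{Prop_Open}
If $\Des$ is computable on the types of signed supports in $\R^5$ with four negative exponent vectors, then {\upshape(O)} is decidable.
\end{prop}

\begin{proof}
Put $r=d+1$. For $\theta\in\Sigma_r$ and indices $k_0,\dots,k_d\in\{1,\dots,r\}$, let $v_i=X_{k_i}/X_{k_0}$ and $w_i=Y_{k_i}/Y_{k_0}$ for $i=1,\dots,d$, and consider the box
\[ Q=\prod_{i=1}^d\Big[\frac{1-w_i^{-1}}{b}-\delta,\ \frac{w_i-1}{b}+\delta\Big]. \]
Let $\Sigma$ be the semi-algebraic set of all $\theta\in\Sigma_r$ such that $Q\times\{v\}\subseteq O$ for some choice of the indices. We claim that $O$ contains a point $(u,e^u)$ if and only if $\beta(\cA(\theta))=5r-1$ for some $\theta\in\Sigma$. Since $\beta(\cA(\theta))\leq5r-1$ on $\Sigma$, the latter can be decided by testing whether $\Sigma$ is empty and applying Proposition~\ref{Prop_Types}.

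Suppose that $\theta\in\Sigma$ satisfies $\beta(\cA(\theta))=5r-1$. By Proposition~\ref{Prop_Rigid}(i), we have $|\log v_i-b^{-1}\log w_i|\leq\delta$ for all $i$. As $1-w_i^{-1}\leq\log w_i\leq w_i-1$, the point $u=(\log v_1,\dots,\log v_d)$ lies in $Q$. Hence $(u,e^u)\in O$.

Conversely, suppose that $(u,e^u)\in O$. Choose numbers $0<X_1<\dots<X_r$ that include $1,e^{u_1},\dots,e^{u_d}$, and choose the indices so that $X_{k_0}=1$ and $X_{k_i}=e^{u_i}$. With $Y_k=X_k^b$, we have $v=e^u$ and $w_i=e^{bu_i}$. So $Q$ shrinks to the point $u$ as $b$ and $\delta$ tend to $0$. Since $O$ is open, $Q\times\{v\}\subseteq O$ for all small $b$ and $\delta$. Proposition~\ref{Prop_Rigid}(ii) now provides $\theta\in\Sigma$ with $\beta(\cA(\theta))=5r-1$.
\end{proof}

Although (O) involves only open conditions, it is as hard as the whole theory of $\Rexp$. We deduce this from the following theorem, whose second condition is known as the weak Schanuel conjecture. A zero of a map $\R^d\to\R^d$ is \emph{non-singular} if the Jacobian matrix is invertible there.

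\begin{thm}[Macintyre and Wilkie \cite{MacintyreWilkie}]
\label{Thm_MW}
The following are equivalent, and both follow from Schanuel's conjecture.
\begin{itemize}
\item[(i)] The theory of $\Rexp$ is decidable.
\item[(ii)] There is an algorithm that, given $d$ and $F_1,\dots,F_d,G\in\Z[u_1,\dots,u_d,e^{u_1},\dots,e^{u_d}]$, returns an integer $L\geq1$ such that every non-singular zero $a\in\R^d$ of $F=(F_1,\dots,F_d)$ satisfies $G(a)=0$ or $|G(a)|>1/L$.
\end{itemize}
\end{thm}

As in \cite{MacintyreWilkie}, we use Newton approximation to certify non-singular zeros by inequalities.

\begin{lemma}
\label{Lemma_Newton}
If {\upshape(O)} is decidable, then the theory of $\Rexp$ is decidable.
\end{lemma}

\begin{proof}
We verify condition (ii) of Theorem~\ref{Thm_MW}. Let $DF$ be the Jacobian matrix of $F$ and let $J=\det DF$. On the closed unit ball around $u$, the $i$-th coordinate is bounded in absolute value by $1+|u_i|$, and its exponential is bounded by $3e^{u_i}$. We can therefore compute an integer $C\geq1$ such that
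\[ B(u)=C\big(1+\|u\|^2+\|e^u\|^2\big)^C \]
bounds the operator norm of the adjugate of $DF(u)$, as well as the Lipschitz constants of $DF$ and $G$ on this ball.

For an integer $L\geq1$, consider the condition that there is $\rho\in(0,1)$ with
\begin{equation}
\label{Eq_Newton}
2B(u)^2\rho<|J(u)|,\qquad2B(u)\|F(u)\|<\rho\,|J(u)|,\qquad B(u)\rho<|G(u)|<\frac1L-B(u)\rho.
\end{equation}
It has the form $(u,e^u)\in O_L$ for a computable open semi-algebraic set $O_L$. We claim that it holds for some $u$ if and only if $F$ has a non-singular zero $a$ with $0<|G(a)|<1/L$.

If there is such a zero, then \eqref{Eq_Newton} holds for $u=a$ and small $\rho$. Conversely, assume \eqref{Eq_Newton}, and consider the map $H(x)=x-DF(u)^{-1}F(x)$ on the closed ball of radius $\rho$ around $u$. Since $\|DF(u)^{-1}\|\leq B(u)/|J(u)|$, we have $\|DH\|<1/2$ on this ball and $\|H(u)-u\|<\rho/2$. So $H$ is a contraction of the ball into itself. Its fixed point $a$ is a zero of $F$, and it is non-singular because $\|DH(a)\|<1$. From $|G(a)-G(u)|\leq B(u)\rho$ we get $0<|G(a)|<1/L$. This proves the claim.

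The map $F$ has only finitely many non-singular zeros \cite{Khovanskii}. Hence the answer to (O) for $O_L$ is negative for all large $L$. We try $L=1,2,\dots$ until we get a negative answer, and return $L+1$.
\end{proof}

\subsection{Computability of the optimal rule}

We can now prove the main result.

\begin{thm}
\label{Thm_Main}
The following are equivalent.
\begin{itemize}
\item[(i)] The optimal Descartes' rule $\Des$ is computable.
\item[(ii)] The restriction of $\Des$ to the types of signed supports in $\R^5$ with four negative exponent vectors is computable.
\item[(iii)] The first-order theory of the real exponential field is decidable.
\end{itemize}
\end{thm}

\begin{proof}
Clearly, (i) implies (ii). By Proposition~\ref{Prop_Open} and Lemma~\ref{Lemma_Newton}, (ii) implies (iii). By Proposition~\ref{Prop_Upper}, (iii) implies (i).
\end{proof}

Together with Theorem~\ref{Thm_MW}, this gives a conditional algorithmic solution of Problem~\ref{Problem}.

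\begin{cor}
If Schanuel's conjecture holds, then there is an algorithm that computes, from the type of a signed support, the largest number of negative connected components of a signomial of this type.
\end{cor}

\begin{remark}
The difficulty does not disappear if a rule may use more information than the type. Suppose that, for all $n,p,q$, the types are effectively subdivided into finitely many semi-algebraic classes, for instance by the signs of further determinants. Then $\Des(T)$ is the largest of the sharp bounds for the classes contained in $T$. By Proposition~\ref{Prop_Upper} and Theorem~\ref{Thm_Main}, the sharp bound on these classes is again computable if and only if the theory of $\Rexp$ is decidable.

Our proof does use that the type records parallelism. It does not apply to the coarser classification of signed supports by their oriented matroids. Proposition~\ref{Prop_Upper} covers that classification as well, but we do not know whether the converse holds for it.
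\end{remark}

\end{document}
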